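# A Short Proof for Online Generalized Scheduling with Convex Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesselheim, Molinaro, Patton, and Singla gave an $O(p^2\log^2 m\,\log n\,\log\log n)^p$-competitive integral algorithm for Online Generalized Scheduling with $n$ jobs, $m$ machines, symmetric machine norms, and a $p$-bounded convex objective. We give a short, self-contained proof of their theorem, with the better ratio $O\big(p\log m\cdot(p+\log n)\big)^p$.

Our algorithm fixes a price per job rather than a total budget. Each job is offered to stages with doubling prices until one accepts it, and each stage is First-Fit with a randomized rule for opening bins. The algorithm never estimates an optimum, and the only tail bound in the analysis is Markov's inequality.

## 1 Introduction

Online Generalized Scheduling contains Set Cover, Load Balancing, and non-metric Facility Location as special cases. Its offline version was introduced by Deng, Li, and Rabani [DLR23]. For convex objectives the natural relaxation has a large integrality gap, so fractional online algorithms such as those of Azar et al. [ABC+16] do not directly give schedules.

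Kesselheim, Molinaro, Patton, and Singla [KMPS25] overcame this through a chain of reductions. They guess the optimal cost and pass to a packing problem. They then copy each machine at several budgets, and run an admission-control algorithm on each copy with a further guess of that copy's optimum. Two layers of repetition, both analyzed by martingale concentration, turn the packings into a schedule. To our knowledge this is the only proof of their theorem so far, which raises the question:

> *Is there one explicit algorithm for this problem that guesses nothing and can be analyzed directly?*

We give such an algorithm. It keeps the random thresholds of [KMPS25] and removes the machinery around them.

### 1.1 Model and Results

**Definition 1.1 (Online Generalized Scheduling).** We are given $m$ machines, a monotone norm $\|\cdot\|_i$ on $\mathbb R^n$ for each machine $i$, and a function $f:\mathbb R^m_{\ge0}\to\mathbb R_{\ge0}$. Jobs $j=1,\dots,n$ arrive in order. Job $j$ reveals its sizes $p_{ij}\ge0$ and must be assigned to one machine, immediately and irrevocably. The load of a set $S$ of jobs on machine $i$ is
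$$\Lambda_i(S):=\big\|(p_{ij}\mathbf 1[j\in S])_{j\in[n]}\big\|_i .$$
An assignment $(S_1,\dots,S_m)$ costs $f(\Lambda_1(S_1),\dots,\Lambda_m(S_m))$.

We allow $p_{ij}=\infty$ to forbid an assignment, provided each job is permitted on some machine. As in [KMPS25], $n$ is known and the adversary is oblivious. We compare the algorithm's expected cost with the offline optimum $\mathrm{OPT}$.

A norm is *symmetric* if it is invariant under permuting coordinates. For $p\ge1$, the function $f$ is *$p$-bounded* if it is monotone, convex, and differentiable, $\nabla f$ is coordinatewise nondecreasing, and $\langle\nabla f(y),y\rangle\le p f(y)$ for all $y$. Throughout, $L:=\lceil\log_2(4m)\rceil\ge2$.

**Theorem 1.2.** *Online Generalized Scheduling with a $p$-bounded function $f$ and symmetric machine norms has a randomized algorithm with competitive ratio at most*
$$\big(108\,pL\,(4p+\log_2 n)\big)^p\;=\;O\big(p\log m\cdot(p+\log n)\big)^p .$$

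This implies the main theorem of [KMPS25] (their Theorem 1.2), and saves at least a factor $\log m\cdot\log\log n$ inside the $p$th power. It also covers their variant in which a job can run in several ways on a machine, since under a monotone symmetric norm the way of smallest size is always best.

Set Cover is the case where every machine norm is $\ell_\infty$ and $p_{ij}\in\{c_i,\infty\}$. The same proof handles non-metric Facility Location, where $\Lambda_i(S)=c_i+\sum_{j\in S}p_{ij}$ for nonempty $S$.

**Corollary 1.3.** *The ratio in Theorem 1.2 also holds for Online Set Cover and Online Non-metric Facility Location with a $p$-bounded cost function.*

We do not revisit the separate results of [KMPS25] in which $f$ is a norm, or their black-box treatment of other machine norms.

### 1.2 Our Techniques

**Prices instead of budgets.** A stage with price $\lambda$ is willing to raise the objective by $\lambda k$ to make room for $k$ jobs. It does so by reserving a *bin* with $k$ slots on some machine, as tall as this amount can buy. The price thus determines both the load to reserve and the jobs to admit. This replaces the machine copies, the admission-control algorithms, and their guesses.

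**A linear recurrence instead of concentration.** The packing algorithm of [KMPS25] needs a valid lower bound on the optimum of its input. That input is random once algorithms are chained, which is why concentration enters. Our stage has guarantees that hold on every input, so we can simply take expectations. This gives a one-step recurrence, which also shows that stages priced far too low or far too high cost little. Hence we need not guess $\mathrm{OPT}$.

**What we borrow.** From [KMPS25] we take the passing of rejected jobs down a chain, the use of marginal costs, and the size cutoff for symmetric norms. We also take their truncated geometric thresholds, analyzed by a coupling that gives priority to earlier activations; Claim 4.2 is our version of that argument. Random activation of this kind goes back to Awerbuch, Azar, Fiat, and Leighton [AAFL96]. Comparing against $f(y+y^*)-f(y)$ is standard in analyses of greedy load balancing [AAG+95, KMS24], and Lemma 3.1 collects facts used in [ABC+16, KMPS25]. Everything we use is proved below.

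### 1.3 Outline

Section 2 gives the intuition for Set Cover and can be skipped. Section 3 derives Theorem 1.2 from the guarantees of one stage. Section 4 constructs the stage.

### 1.4 Further Related Work

Alon et al. [AAA+03] obtained the $O(\log m\log n)$ ratio for Online Set Cover with linear costs, which Theorem 1.2 matches at $p=1$. Organizing a cover into geometric levels of cost per element is familiar from dynamic Set Cover [GKKP17].

Several works after [KMPS25] simplify or sharpen neighboring results. Posterior matching [KMPS26] gives existence proofs for fractional Set Cover and for load balancing. Chen, Im, and Sirri [CIS26] obtain an $O(\log m)$ ratio for load balancing under a symmetric outer norm. Li, Li, and Nagarajan [LLN26] give a tight greedy analysis for sums of power functions. The load balancing results in these papers concern additive loads and do not cover general symmetric machine norms.

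## 2 Warm-up: Set Cover with Doubling Prices

This section is informal. Consider Set Cover with linear costs $c_i$ and fix a price $\lambda$. Each uncovered element votes for the sets containing it. Set $i$ is bought when its votes reach a random threshold of order $c_i/\lambda$, and elements left uncovered are rejected.

Each set of the optimal cover loses $O(c_i/\lambda)$ elements before it is bought, so $O(\mathrm{OPT}/\lambda)$ elements are rejected. The thresholds are drawn so that a purchased set goes on to cover $\Omega(c_i/(\lambda\log m))$ elements on average. The stage therefore spends $O(\lambda\log m)$ per element it receives.

Now pass the rejected elements to a stage with price $2\lambda$, and so on, starting from a price below $\mathrm{OPT}/n$. The stage with price $\lambda$ receives $O(\min\{n,\mathrm{OPT}/\lambda\})$ elements and costs $O(\log m)\cdot\min\{n\lambda,\mathrm{OPT}\}$. Nothing is rejected once $\lambda\ge\mathrm{OPT}$. Summing over the stages gives $O(\log m\log n)\cdot\mathrm{OPT}$.

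For convex $f$, our own purchases make the optimal solution more expensive at the margin. The next section shows that this adds only a contracting term to the calculation.

## 3 Reducing Online Generalized Scheduling to a Fixed Price

### 3.1 Preliminaries on $p$-Bounded Functions

**Lemma 3.1.** *Let $f$ be $p$-bounded, and let all vectors below be nonnegative.*

*(a) The marginal $f(y+z)-f(y)$ is nondecreasing in $y$.*

*(b) For $t\ge1$, we have $f(tz)\le t^pf(z)$.*

*(c) For a finite nonempty family of vectors $z_\ell$ and weights $w_\ell>0$ with $\sum_\ell w_\ell\le1$,*
$$f\Big(\sum_\ell z_\ell\Big)\le\sum_\ell w_\ell^{1-p}f(z_\ell).$$

*Proof.* The marginal in (a) equals $\int_0^1\langle\nabla f(y+tz),z\rangle\,dt$, and $\nabla f$ is nondecreasing. For (b), the derivative of $t^{-p}f(tz)$ is $t^{-p-1}\big(\langle\nabla f(tz),tz\rangle-pf(tz)\big)\le0$. For (c), increasing the weights cannot increase the right side, so assume they sum to $1$. Convexity bounds the left side by $\sum_\ell w_\ell f(z_\ell/w_\ell)$, and we apply (b). ∎

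We first remove the jobs that can be placed for free. If $f(te_i)$ stays bounded as $t\to\infty$, then $f$ does not depend on coordinate $i$. To see this, let $w\to0$ in
$$f(y+te_i)\le(1-w)\,f\big(y/(1-w)\big)+w\,f(te_i/w).$$
A job that is permitted on such a machine, or that has $\Lambda_i(\{j\})=0$ for some $i$, is assigned there at no cost. We discard these jobs and the machines that $f$ ignores. From now on $n$ is only an upper bound on the number of jobs, and we assume some job remains.

For each remaining machine, $f(te_i)\to\infty$ as $t\to\infty$. By (b), it follows that $f(te_i)>0$ for all $t>0$.

### 3.2 The Reduction

Fix an optimal assignment $(S_1^*,\dots,S_m^*)$ with load vector $y^*$, so $\mathrm{OPT}=f(y^*)$. Write $x^+=\max\{x,0\}$. Section 4 proves the following theorem.

**Theorem 3.2.** *For every $\lambda>0$ there is a randomized online algorithm $\mathrm{Stage}(\lambda)$ that schedules or rejects each job on arrival. On any fixed subsequence of $N$ jobs of the instance, it ends with a vector $y\in\mathbb R^m_{\ge0}$ such that:*

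*(i) The jobs it schedules on machine $i$ have load at most $y_i$.*

*(ii) The number $R$ of rejected jobs always satisfies $\lambda R\le(4\Delta-2\lambda)^+$, where $\Delta:=f(y+y^*)-f(y)$.*

*(iii) $\mathbb E f(y)\le f(0)+5L\lambda N$.*

**Algorithm 1.** When the first job arrives, set
$$\lambda_0:=\frac1n\min_i f\big(\Lambda_i(\{1\})\,e_i\big),\qquad\lambda_\ell:=2^\ell\lambda_0 .$$
Offer each job to independent copies of $\mathrm{Stage}(\lambda_0),\mathrm{Stage}(\lambda_1),\dots$, in this order, until one of them schedules it.

Note that $\lambda_0>0$ and $f(0)\le n\lambda_0\le\mathrm{OPT}$. Let $N_\ell$ be the number of jobs that reach stage $\ell$, and let $y^\ell$ be that stage's final vector. For the analysis only, define
$$B:=9\,(81pL)^{p-1}\,\mathrm{OPT},\qquad v_\ell:=\min\big\{n\lambda_\ell,\;2B,\;B^2/\lambda_\ell\big\}.$$
The sequence $v_\ell$ is flat for about $\log_2n$ stages and decays geometrically on both sides. It controls the cost of every stage.

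**Lemma 3.3.** *For every $\ell\ge0$,*
$$\lambda_\ell\,\mathbb EN_\ell\le v_\ell\qquad\text{and}\qquad\mathbb E\big[f(y^\ell)\,\mathbf 1[N_\ell>0]\big]\le6Lv_\ell .$$

We first deduce the main theorem.

*Proof of Theorem 1.2.* The integers $N_\ell$ are nonincreasing and $\mathbb EN_\ell\le2B/\lambda_\ell\to0$. So with probability one, all jobs are scheduled within finitely many stages.

Let $Z:=\sum_{\ell\ge0}v_\ell^{1/p}$. The terms with $\lambda_\ell\le2B/n$ sum to at most
$$(2B)^{1/p}\sum_{t\ge0}2^{-t/p}\le2p\,(2B)^{1/p},$$
and so do the terms with $\lambda_\ell\ge B/2$. At most $\log_2n$ terms remain, each at most $(2B)^{1/p}$. Hence $Z^p\le2B\,(4p+\log_2n)^p$.

By Theorem 3.2(i) and the triangle inequality, the final load vector is at most $\sum_{\ell:N_\ell>0}y^\ell$. Apply Lemma 3.1(c) with weights $w_\ell:=v_\ell^{1/p}/Z$, and then Lemma 3.3. The expected cost is at most
$$\sum_{\ell\ge0}w_\ell^{1-p}\cdot6Lv_\ell\;=\;6LZ^p\;\le\;108L\,(81pL)^{p-1}(4p+\log_2n)^p\cdot\mathrm{OPT},$$
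which gives the claimed ratio. ∎

*Proof of Lemma 3.3.* Let $\varepsilon:=1/(81pL)$. Bernoulli's inequality gives $(1-\varepsilon)^{1-p}\le\frac1{1-p\varepsilon}\le1+\frac1{80L}$. So Lemma 3.1(c), with weights $1-\varepsilon$ and $\varepsilon$, shows that for every $y$,
$$8\big(f(y+y^*)-f(y)\big)\;\le\;\frac{f(y)}{10L}+8\varepsilon^{1-p}\,\mathrm{OPT}\;\le\;\frac{f(y)-f(0)}{10L}+B .$$
The last step uses $f(0)\le\mathrm{OPT}$. Stage $\ell$ rejects $N_{\ell+1}$ jobs and $\lambda_{\ell+1}=2\lambda_\ell$, so Theorem 3.2(ii) gives
$$\lambda_{\ell+1}N_{\ell+1}\le\frac{f(y^\ell)-f(0)}{10L}+(B-4\lambda_\ell)^+ .\tag{1}$$

Put $u_\ell:=\lambda_\ell\,\mathbb EN_\ell$. The input of stage $\ell$ depends only on the randomness of the earlier stages. Conditioning on that randomness, Theorem 3.2(iii) yields
$$\mathbb Ef(y^\ell)-f(0)\le5Lu_\ell .\tag{2}$$
Taking expectations in (1), we obtain the recurrence
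$$u_{\ell+1}\le\tfrac12u_\ell+(B-4\lambda_\ell)^+ .\tag{3}$$

We show $u_\ell\le v_\ell$ by induction. The bound $u_\ell\le n\lambda_\ell$ always holds. It settles $\ell=0$, since $n\lambda_0\le B\le B^2/\lambda_0$. If $u_\ell\le v_\ell$, then (3) gives $u_{\ell+1}\le2B$. When $\lambda_\ell<B/4$, this is at most $B^2/\lambda_{\ell+1}$. Otherwise (3) gives $u_{\ell+1}\le u_\ell/2\le B^2/\lambda_{\ell+1}$. This proves the first inequality.

For the second, (2) gives
$$\mathbb E\big[f(y^\ell)\,\mathbf 1[N_\ell>0]\big]\le5Lv_\ell+f(0)\Pr[N_\ell>0].$$
The last term is at most $v_\ell$, because $f(0)\le\min\{n\lambda_\ell,B/2\}$ and $\Pr[N_\ell>0]\le\mathbb EN_\ell\le2B/\lambda_\ell$. ∎

## 4 Scheduling at a Fixed Price

We now prove Theorem 3.2. The price $\lambda$ and the input subsequence are fixed throughout.

### 4.1 From Symmetric Norms to Bins

For $k\le n$, let $s_{ij}(k):=p_{ij}\,\|e_1+\dots+e_k\|_i$. This is the load that $k$ copies of job $j$ would put on machine $i$. Symmetry and monotonicity of the norm give two properties.

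- **(S1)** If $|S|\le k$ and $s_{ij}(k)\le b$ for all $j\in S$, then $\Lambda_i(S)\le b$. Indeed, the load of $S$ is at most that of $k$ copies of its largest job.
- **(S2)** In any set $S$, at most $k-1$ jobs have $s_{ij}(k)>\Lambda_i(S)$. Indeed, if there were $k$ such jobs, $\Lambda_i(S)$ would be at least the load of $k$ copies of the smallest of them, a contradiction.

A *type* is a pair $(i,k)$ with $i\in[m]$ and $k\in\{1,2,4,\dots\}$, $k\le n$. A *bin* of type $(i,k)$ and *height* $b$ has $k$ slots on machine $i$. It *can take* job $j$ if it has a free slot and $s_{ij}(k)\le b$.

The algorithm keeps $y_i$ equal to the total height of the bins on machine $i$. The tallest bin of type $(i,k)$ that it can afford at price $\lambda$ per slot has height
$$b_{ik}(y):=\max\{b\ge0:\;f(y+be_i)-f(y)\le\lambda k\}.$$
The maximum exists because $f$ is continuous and $f(be_i)\to\infty$. By Lemma 3.1(a), **$b_{ik}(y)$ never increases as $y$ grows.**

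### 4.2 The Algorithm

**Algorithm 2: $\mathrm{Stage}(\lambda)$.** Start with $y=0$, no bins, and no votes. For each type, independently draw $G_{ik}\in\{0,\dots,L\}$ with
$$\Pr[G_{ik}=g]=2^{-g-1}\quad(g<L),\qquad\Pr[G_{ik}=L]=2^{-L},$$
and set the threshold
$$\tau_{ik}:=\Big\lceil k\Big(1-\frac{G_{ik}}{2L}\Big)\Big\rceil\in[k/2,\,k].$$
When job $j$ arrives:

1. If some bin can take $j$, put $j$ in the oldest such bin.
2. Otherwise, scan the types with $s_{ij}(k)\le b_{ik}(y)$ in a fixed order, giving each one a *vote*. Stop as soon as the type just voted for has at least $\tau_{ik}$ votes in total. Open a bin of that type with height $b=b_{ik}(y)$, put $j$ in it, and add $b$ to $y_i$.
3. If the scan ends without opening a bin, reject $j$.

Votes are never reset. Thus a type opens its first bin at its $\tau_{ik}$th vote, and opens another at each later vote.

By (S1), the jobs in a bin have load at most its height. Theorem 3.2(i) follows from the triangle inequality.

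### 4.3 Bounding the Rejections: Proof of Theorem 3.2(ii)

Let $y$ be the final vector and let $\Delta_i:=f(y+y_i^*e_i)-f(y)\ge0$. Adding the coordinates of $y^*$ to $y$ one at a time, Lemma 3.1(a) gives $\sum_i\Delta_i\le\Delta$.

Fix a machine $i$, and let $R_i$ be the number of jobs of $S_i^*$ that the stage rejects. Let $k\in\{1,2,4,\dots\}$ be smallest with $\lambda k\ge\Delta_i$. We claim that
$$R_i\le2(k-1).$$
This is trivial if $k>n$. Otherwise $(i,k)$ is a type, and $b_{ik}\ge y_i^*$ at the end of the run, hence throughout it. By (S2), at most $k-1$ jobs of $S_i^*$ have $s_{ij}(k)>y_i^*$. Every other rejected job of $S_i^*$ completed its scan, so it voted for $(i,k)$. Since $\tau_{ik}\le k$, only the first $k-1$ voters for this type can be rejected. The claim follows.

If $R_i>0$, then $k\ge2$, and minimality of $k$ gives $\lambda k<2\Delta_i$. Hence $\lambda R_i\le4\Delta_i-2\lambda$. Summing over the machines with $R_i>0$ shows that $R=0$ or $\lambda R\le4\Delta-2\lambda$. ∎

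### 4.4 Bounding the Cost: Proof of Theorem 3.2(iii)

Opening a bin with $k$ slots raises $f(y)$ by at most $\lambda k$. So it suffices to show that at most $5LN$ slots are opened in expectation.

Let $X_{ik}$ be the number of jobs placed in bins of type $(i,k)$, so $\sum_{i,k}X_{ik}\le N$. Successive bins of one type have nonincreasing heights. A job that opens a new one would therefore fit in all the earlier ones, so these must be full. Hence the type has at most $X_{ik}+k\,\mathbf 1[X_{ik}>0]$ slots. The next lemma bounds the second term.

**Lemma 4.1.** *For every type $(i,k)$,*
$$k\Pr[X_{ik}>0]\;\le\;4L\,\mathbb EX_{ik}+\frac k{4m}\,\mathbf 1[k\le2N].$$

The powers of two up to $2N$ sum to at most $4N$. Summing over all types, the expected number of slots is thus at most $N+4LN+N\le5LN$. This proves Theorem 3.2(iii), assuming the lemma.

To prove the lemma, fix the type $(i,k)$ and the thresholds of all other types. Then $X:=X_{ik}$ is a function $X(G)$ of $G:=G_{ik}$. We show that if the type opens a bin at all, then lowering its threshold by one step earns it many jobs.

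**Claim 4.2.** *If $g<L$ and $X(g)>0$, then $X(g+1)\ge k/(2L)$.*

*Proof.* Let $\tau\ge\tau'$ be the thresholds for $G=g$ and $G=g+1$, and call the corresponding runs *late* and *early*. In the late run the type receives at least $\tau$ votes. Let $J$ be the set of jobs that cast its votes number $\tau',\dots,\tau$ in that run. Then
$$|J|=\tau-\tau'+1\ge k/(2L).$$

The two runs agree until vote number $\tau'$. At that moment the early run opens a bin $\beta$ of type $(i,k)$ and puts the first job of $J$ in it. Call the bins opened before $\beta$ *old*. Since older bins have priority, the old bins receive exactly the same jobs in both runs, even after the runs diverge.

Consider any later job $j\in J$. In the late run, no old bin takes $j$, and $s_{ij}(k)$ is at most the current value of $b_{ik}$. That value is at most the height of $\beta$, because $b_{ik}$ never increases. So in the early run, $j$ also passes the old bins, and it enters $\beta$ unless $\beta$ is full. Thus $\beta$ receives at least $\min\{k,|J|\}\ge k/(2L)$ jobs. ∎

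*Proof of Lemma 4.1.* If $k>2N$, the type cannot collect $\tau_{ik}\ge k/2$ votes, so $X=0$. Otherwise, note that $\Pr[G=g]\le2\Pr[G=g+1]$ for every $g<L$. Claim 4.2 and Markov's inequality give
$$\Pr[X>0]\;\le\;2\Pr\Big[X\ge\frac k{2L}\Big]+\Pr[G=L]\;\le\;\frac{4L}{k}\,\mathbb EX+\frac1{4m}.$$
Multiply by $k$ and average over the other thresholds. ∎

This completes the proofs of Theorems 3.2 and 1.2.

### 4.5 Set Cover and Facility Location

*Proof of Corollary 1.3.* Set Cover is a special case of Theorem 1.2. For Facility Location, observe that we used only the following facts about the loads: each $\Lambda_i$ is monotone and subadditive, vanishes on the empty set, and satisfies (S1) and (S2). All of these hold with $s_{ij}(k):=c_i+kp_{ij}$, which is again the load of $k$ copies of job $j$. ∎

## References

[AAA+03] N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder, and J. Naor. The online set cover problem. STOC 2003.

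[AAFL96] B. Awerbuch, Y. Azar, A. Fiat, and T. Leighton. Making commitments in the face of uncertainty: How to pick a winner almost every time. STOC 1996.

[AAG+95] B. Awerbuch, Y. Azar, E. F. Grove, M.-Y. Kao, P. Krishnan, and J. S. Vitter. Load balancing in the $L_p$ norm. FOCS 1995.

[ABC+16] Y. Azar, N. Buchbinder, T.-H. H. Chan, S. Chen, I. R. Cohen, A. Gupta, Z. Huang, N. Kang, V. Nagarajan, J. Naor, and D. Panigrahi. Online algorithms for covering and packing problems with convex objectives. FOCS 2016.

[CIS26] Q. Chen, S. Im, and S. Sirri. Online load balancing under symmetric norms. arXiv:2612.37579, 2026.

[DLR23] S. Deng, J. Li, and Y. Rabani. Generalized unrelated machine scheduling problem. SODA 2023.

[GKKP17] A. Gupta, R. Krishnaswamy, A. Kumar, and D. Panigrahi. Online and dynamic algorithms for set cover. STOC 2017.

[KMPS25] T. Kesselheim, M. Molinaro, K. Patton, and S. Singla. Integral online algorithms for set cover and load balancing with convex objectives. FOCS 2025. arXiv:2508.18383.

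[KMPS26] T. Kesselheim, M. Molinaro, K. Patton, and S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

[KMS24] T. Kesselheim, M. Molinaro, and S. Singla. Supermodular approximation of norms and applications. STOC 2024.

[LLN26] K. Li, Y. Li, and V. Nagarajan. Tight analysis for online generalized network design with power functions. arXiv:2611.30912, 2026.
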